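\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title[A short proof of the Ebenfelt--Render theorem]
{A short proof of the Ebenfelt--Render theorem\\ on the Goursat problem for $\Delta^p+c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebenfelt and Render proved that the analytic Goursat problem for
$\Delta^p+c$, with data on $2p$ lines through the origin of the plane, is
uniquely solvable under a Diophantine condition on the lines. We give a short
self-contained proof. We solve the problem for one monomial by Cramer's rule,
add up in the $\ell^1$ norm of the Taylor coefficients, and apply the
contraction principle. In a separate section we use the same estimate to
strengthen the theorem.
\end{abstract}

\maketitle

\section{The theorem}

Fix $p\ge1$ and distinct real numbers $a_1,\dots,a_{2p-1}$, and put
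\[
P=y\prod_{j=1}^{2p-1}(x-a_jy),\qquad A_0=1,\qquad
A_j=\frac{a_j+i}{a_j-i}\quad(j\ge 1).
\]
The zero set of $P$ consists of the lines $L_0=\{y=0\}$ and $L_j=\{x=a_jy\}$.
With $z=x+iy$, we have $z=A_j\bar z$ on $L_j$, and $|A_j|=1$. For $m\ge0$ let
\begin{gather*}
S_m=\{0,\dots,p-1\}\cup\{m+p+1,\dots,m+2p\},\\
M_m=(A_j^s)_{0\le j<2p,\ s\in S_m},\qquad D_m=|\det M_m|,\qquad
\tau=\liminf_{m\to\infty}D_m^{1/m}.
\end{gather*}
Note that $D_m\le(2p)!$, so $\tau\le1$.

Let $B_R$ be the open disk of radius $R\in(0,\infty]$ about $0$. Write $h_m$
for the homogeneous part of degree $m$ of a Taylor series $h$. Let $A(B_R)$ be
the space of smooth functions $h\colon B_R\to\mathbb C$ such that $\sum h_m$
converges to $h$ absolutely and uniformly on compact subsets of $B_R$. Given
$c,f,g\in A(B_R)$, the Goursat problem is
\begin{equation}\label{G}
\Delta^pu+cu=f,\qquad P\mid (u-g),
\end{equation}
where divisibility is meant in the ring of real-analytic germs at $0$.

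\begin{theorem}[Ebenfelt--Render {\cite[Theorems 1 and 3]{ER}}]\label{main}
Assume that $D_m\ne0$ for all $m\ge0$.
\begin{enumerate}
\item[(a)] If $c=0$ and $\tau>0$, then \eqref{G} has a unique solution
$u\in A(B_{\tau R})$ for all $f,g\in A(B_R)$.
\item[(b)] Suppose that $D_m\ge Cm^{-p}$ for some $C>0$ and all $m\ge1$. Then
for each $c\in A(B_R)$ there is $r\in(0,R]$ such that \eqref{G} has a unique
solution $u\in A(B_r)$ for all $f,g\in A(B_R)$.
\end{enumerate}
\end{theorem}

The wording differs from the arXiv version of \cite{ER} in three small ways.
We write the absolute value of the complex number $\det M_m$, which is
understood there. We do not require $a_j\neq0$. Finally, the condition
$D_0\ne0$ is tacit in their statement of (b). Their proof uses it, and the
conclusion is false whenever $D_0=0$, by Theorem~\ref{more}(iii) below.

\subsection*{Previous work}
For $p=1$, part (a) is equivalent to a theorem of Leray \cite{L}; see also
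Shapiro \cite{S}. The only proof of Theorem~\ref{main} that I know of is the
original one. It uses the real Fischer norm, that is, the norm of
$L^2(e^{-x^2-y^2}dx\,dy)$. It takes three results from the companion paper
\cite{ER2}: an estimate for the auxiliary equation $\Delta^p(|z|^{2p}q)=f$, an
estimate for products, and a description of $A(B_R)$ by the growth of Fischer
norms. It then bounds the polyharmonic part of the solution by a
Cauchy--Schwarz argument and an estimate of the resulting sum. Part (b)
follows by an induction with factorial weights.

\subsection*{What is new}
We keep the algebra of \cite{ER}, namely the coordinates $z,\bar z$ and
Cramer's rule for $M_m$. All the analysis just described is removed by using
the $\ell^1$ norm of the coefficients in $z,\bar z$, which is the classical
norm of the method of majorants. An operator can be estimated in this norm one
monomial at a time, and the crucial gain of $m^{p}$ becomes the inequality
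$(k+1)(l+1)\ge k+l+1$. The norm is also submultiplicative, so the term $cu$
requires no further work.

The complete proof is Section~\ref{proof}. It uses no result of \cite{ER},
\cite{ER2} or \cite{S}. Section~\ref{extra} is not needed for
Theorem~\ref{main}. It contains three further conclusions that are not in
\cite{ER}.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection*{The norm}
For a formal series $h=\sum h_{kl}z^k\bar z^l$ and $\rho>0$ put
\[
\|h\|_\rho=\sum_{k,l}|h_{kl}|\rho^{k+l},\qquad\text{so that}\qquad
\|hh'\|_\rho\le\|h\|_\rho\|h'\|_\rho .
\]
Then $A(B_R)$ is the space of series with $\|h\|_\rho<\infty$ for all
$\rho<R$. Indeed, let $h\in A(B_R)$ and $\rho<\sigma<R$. The $h_m$ are
uniformly bounded on the circle $|z|=\sigma$. Hence so are their Fourier
coefficients $h_{kl}\sigma^{k+l}$, and $\|h\|_\rho<\infty$. Conversely, if
these norms are finite, then $\sum h_{kl}z^kw^l$ converges normally in the
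bidisk $|z|,|w|<R$, and we set $w=\bar z$.

In particular $A(B_R)$ is closed under products and derivatives. Replacing $u$
by $u-g$ and $f$ by $f-\Delta^pg-cg$, we may assume that $g=0$.

An analytic germ is divisible by $P$ if and only if it vanishes on every $L_j$
(divide by one linear factor at a time). This holds if and only if all its
homogeneous parts vanish on every $L_j$. Let $V$ be the space of formal series
with this last property. Such series have no terms of degree less than $2p$.

\subsection*{Inverting $\Delta^p$}

\begin{lemma}
The map $\Delta^p\colon V\to\mathbb C[[z,\bar z]]$ is bijective. Its inverse
$T$ raises degrees by $2p$, and
\begin{equation}\label{T}
\|Th\|_\rho\le\rho^{2p}\sum_{m\ge0}\kappa_m\|h_m\|_\rho,\qquad
\text{where}\quad\kappa_m=\frac{(2p+1)!}{(m+1)^pD_m}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $m\geq 0$ and consider the monomials $e_s=z^s\bar z^{m+2p-s}$,
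$0\le s\le m+2p$. The operator
$\Delta^p=4^p\partial_z^p\partial_{\bar z}^p$ kills those with $s\in S_m$. The
others are the $e_{k+p}$ with $0\le k\le m$, and for $l=m-k$ we have
\[
\Delta^pe_{k+p}=\gamma_{kl}\,z^k\bar z^l,\qquad
\gamma_{kl}=4^p\prod_{\nu=1}^p(k+\nu)(l+\nu)\ge(m+1)^p .
\]
So the kernel of $\Delta^p$ in degree $m+2p$ consists of the sums
$\sum_{s\in S_m}b_se_s$. Since $e_s=A_j^s\bar z^{m+2p}$ on $L_j$, such a sum
lies in $V$ only if $M_mb=0$, that is, $b=0$. Thus $\Delta^p$ is injective on
$V$. By the same formula for $e_s$ on $L_j$, the polynomial
\begin{equation}\label{mono}
T(z^k\bar z^l):=\frac1{\gamma_{kl}}\Bigl(e_{k+p}-\sum_{s\in S_m}b_se_s\Bigr),
\qquad\text{where } M_mb=(A_j^{k+p})_{0\le j<2p},
\end{equation}
lies in $V$, and $\Delta^p$ maps it to $z^k\bar z^l$.

By Cramer's rule, $b_s\det M_m$ is a $2p\times2p$ determinant with entries of
modulus $1$. Hence $|b_s|\le(2p)!/D_m$. Also $1\le(2p)!/D_m$. Adding the
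$2p+1$ terms in \eqref{mono} gives
$\|T(z^k\bar z^l)\|_\rho\le\kappa_m\rho^{m+2p}$. Now extend $T$ to all series
term by term.
\end{proof}

\subsection*{Conclusion}
By the Lemma, problem \eqref{G} with $g=0$ is equivalent to the equation
\begin{equation}\label{fix}
u=T(f-cu)
\end{equation}
for the Taylor series of $u$. Since $T$ raises degrees, \eqref{fix} expresses
each $u_n$ through the preceding ones. So it has exactly one formal solution,
and only convergence remains to be proved.

(a) Here $u=Tf$. For $0<t<\tau$ the number $K_t=\sup_m\kappa_mt^m$ is finite.
By \eqref{T},
\[
\|u\|_{t\rho}\le K_t(t\rho)^{2p}\|f\|_\rho<\infty\qquad\text{for all }\rho<R.
\]
Thus $u\in A(B_{\tau R})$.

(b) Here $K=\sup_m\kappa_m$ is finite. Choose $r\in(0,R)$ so small that
$Kr^{2p}\|c\|_r\le\frac12$. This choice does not depend on $f$ or $g$. By
\eqref{T},
\[
\|Tf\|_r\le Kr^{2p}\|f\|_r<\infty,\qquad \|T(ch)\|_r\le\tfrac12\|h\|_r .
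\]
So $h\mapsto T(f-ch)$ is a contraction of the Banach space
$\{h:\|h\|_r<\infty\}$. Its fixed point is $u$, and therefore $u\in A(B_r)$.
\qed

\section{Three complements}\label{extra}

\begin{theorem}\label{more}
Let $c\in A(B_R)$ be arbitrary.
\begin{enumerate}
\item[(i)] In Theorem \ref{main}(b) one can take $r=R$.
\item[(ii)] If $p=1$, all $D_m\neq0$ and $\tau>0$, then \eqref{G} has a unique
solution $u\in A(B_{\tau R})$ for all $f,g\in A(B_R)$.
\item[(iii)] Let $p\ge1$. Suppose that \eqref{G} with $g=0$ has an analytic
solution near $0$ for every $f\in A(B_\infty)$. Then all $D_m\ne0$ and
$\tau>0$.
\end{enumerate}
\end{theorem}

For $p=1$, the hypothesis of Theorem \ref{main}(b) says that the angle between
the lines is a badly approximable multiple of $\pi$. Such angles form a null
set, whereas (ii) applies, with $\tau=1$, to almost every angle. Yoshino has
also studied perturbations of Leray's problem (see for example \cite{Y}), and
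I claim no priority for local solvability when $p=1$. In \cite{ER} the
necessity of $\tau>0$ is shown for $p=1$ and $c=0$.

We use the Kronecker--Weyl theorem in the following form (see
\cite[Chapter 4]{KN}). Let $\omega$ be a point of a torus $\mathbb T^d$. The
closure $G$ of $\{\omega^n:n\ge0\}$ is a closed subgroup, hence a finite union
of cosets of a subtorus. If $\mu$ is its Haar probability measure, then
$\frac1m\sum_{n<m}\varphi(\omega^n)\to\int_G\varphi\,d\mu$ for every
continuous function $\varphi$ on $G$.

For (i) and (ii), again take $g=0$ and let $u$ be the formal solution of
\eqref{fix}. Fix $\rho<R$ and put
\[
\lambda=\rho^{2p}\|c\|_\rho,\qquad
X_m=\|f\|_\rho+\|c\|_\rho\sum_{0\le n<m}\|u_{n+2p}\|_\rho .
\]
Then $\|(f-cu)_m\|_\rho\le X_m$, so \eqref{T} gives
$\|u_{m+2p}\|_\rho\le\rho^{2p}\kappa_mX_m$. Hence
$X_{m+1}\le(1+\lambda\kappa_m)X_m$, and
\[
\|u_{m+2p}\|_\rho\le\rho^{2p}\|f\|_\rho\,Q_m,\qquad
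Q_m=\kappa_m\prod_{n<m}(1+\lambda\kappa_n).
\]
Consequently $u\in A(B_{tR})$, provided that $\limsup Q_m^{1/m}\le1/t$ for
every $\lambda\ge0$.

\begin{proof}[Proof of (i)]
Since $Q_m\le K\exp(\lambda\sum_{n<m}\kappa_n)$, it suffices to show that
$\frac1m\sum_{n<m}\kappa_n\to0$. Take
$\omega=(A_0,\dots,A_{2p-1})\in\mathbb T^{2p}$. Then
$\det M_n=\Phi(\omega^n)$ for a polynomial $\Phi$ independent of $n$. Each
component of $G$ contains some $\omega^n$ with $n\ge0$, and
$\Phi(\omega^n)\ne0$. As $\Phi$ is real-analytic on each component, it is
nonzero $\mu$-almost everywhere.

Let $\varepsilon>0$. The function
$\varphi_\varepsilon=\min(K,\varepsilon/|\Phi|)$ is continuous on $G$, and
$\kappa_n\le\varphi_\varepsilon(\omega^n)$ for all large $n$. Therefore
\[
\limsup_{m\to\infty}\frac1m\sum_{n<m}\kappa_n\le\int_G\varphi_\varepsilon\,d\mu .
\]
The right side tends to $0$ with $\varepsilon$, by dominated convergence.
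\end{proof}

\begin{proof}[Proof of (ii)]
Now $D_n=|1-A^{n+2}|$, where $A=A_1$ is not a root of unity, and
\begin{equation}\label{Q}
Q_m\le\frac{6}{D_0\cdots D_m}\,\Pi_m,\qquad
\Pi_m=\prod_{n<m}\Bigl(D_n+\frac{6\lambda}{n+1}\Bigr).
\end{equation}
For each $\varepsilon>0$, the Kronecker--Weyl theorem on the circle gives
\[
\limsup_{m\to\infty}\frac1m\log\Pi_m\le
\int_0^1\log\bigl(|1-e^{2\pi i\theta}|+\varepsilon\bigr)\,d\theta .
\]
As $\varepsilon\downarrow0$, the integral decreases to
$\int_0^1\log|1-e^{2\pi i\theta}|\,d\theta=0$. So $\limsup\Pi_m^{1/m}\le1$.

For the other factor in \eqref{Q} we use an identity exploited by Hardy and
Littlewood \cite{HL}; see also \cite{DLPS}. The function
\[
E(w)=\exp\sum_{n\ge1}\frac{w^n}{n(1-A^n)}
\]
is holomorphic for $|w|<\tau$ and satisfies $E(Aw)=(1-w)E(w)$. Comparing
coefficients shows that its $n$th Taylor coefficient is
$\prod_{\nu=1}^n(1-A^\nu)^{-1}$. Hence
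$\limsup(D_0\cdots D_m)^{-1/m}\le1/\tau$, and so
$\limsup Q_m^{1/m}\le1/\tau$.
\end{proof}

\begin{proof}[Proof of (iii)]
Suppose first that some $D_m=0$. Choose $b\ne0$ with $M_mb=0$. Then
$\sum_{s\in S_m}b_se_s=Pq_0$, where $q_0\ne0$ is homogeneous of degree $m$ and
$\Delta^p(Pq_0)=0$. The map $q\mapsto(\Delta^p+c)(Pq)$ does not lower degrees.
So it acts on the finite-dimensional space of series modulo terms of degree
greater than $m$. There it kills $q_0$, so it is not onto. Thus for some
polynomial $f$ there is not even a formal solution.

Now suppose that all $D_m\ne0$ but $\tau=0$. Let $m\ge2p-1$. The vectors
$(A_j^{k+p})_j$ in \eqref{mono} with $0\le k<2p$ are the columns of a matrix
$W$ independent of $m$. It is invertible by Vandermonde's formula. By
Hadamard's inequality, some column of $M_m^{-1}W$ has $\ell^1$ norm at least
$(|\det W|/D_m)^{1/(2p)}$. Since $\gamma_{kl}\le(2m+2p)^{2p}$, there is a
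monomial $h_m=z^k\bar z^{m-k}$ with
\[
t_m:=\|Th_m\|_1\ge(2m+2p)^{-2p}\bigl(|\det W|/D_m\bigr)^{1/(2p)} .
\]
Hence $t_m^{1/m}\to\infty$ along an infinite set $N$ of indices.

For any choice of signs, $f=\sum_{m\in N}\pm t_m^{-1/2}h_m$ belongs to
$A(B_\infty)$. The formal solution satisfies $u_{m+2p}=Tf_m-T((cu)_m)$, and
the last term depends only on the $f_n$ with $n<m$. By the triangle inequality
we can therefore choose the signs successively so that
$\|u_{m+2p}\|_1\ge\|Tf_m\|_1=t_m^{1/2}$ for all $m\in N$. Then
$\|u\|_\rho=\infty$ for every $\rho>0$, so there is no analytic solution.
\end{proof}

\end{document}
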